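\documentclass{llncs}

\usepackage{amssymb}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\BFSp}{\mathrm{BFS}^{\pi}}

\begin{document}

\title{AT-free BFS Orders without Convex Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Graphs without asteroidal triples are exactly those that possess a certain
linear vertex ordering, known as an AT-free order. Answering a question of
Corneil and Stacho, Beisegel showed that in a connected AT-free graph such an
order can be produced by a BFS from any start vertex. His argument depends on
the theorem that AT-free graphs give rise to convex geometries. We give a short
proof directly from the definitions, using a tie-break rule that is fixed
before the search begins. If the start vertex is admissible, the same search
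also yields a monotone dominating pair order.
\end{abstract}

\section{Introduction}

Three vertices of a graph form an \emph{asteroidal triple} if any two of them
are joined by a path that stays outside the closed neighbourhood of the third.
The notion goes back to the work of Lekkerkerker and Boland on interval
graphs~\cite{lb}. Graphs with no such triple are called \emph{AT-free}, and
they retain part of the linear structure of interval graphs. For instance,
Corneil, Olariu and Stewart~\cite{cos97} proved that every connected AT-free
graph has a dominating pair.

Corneil and Stacho~\cite{cs} characterised this class by the existence of an
\emph{AT-free order}, and constructed one with their algorithm \emph{LexComp}.
The output of LexComp need not be the order of a graph search, as its initial
segments can be disconnected. They showed that Lexicographic Breadth First
Search (LBFS) is too restrictive to produce AT-free orders in general, and
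conjectured that ordinary Breadth First Search (BFS) suffices. Beisegel
confirmed this in a stronger form, in which the start vertex is prescribed.

\begin{theorem}\label{main}
\textup{\cite[Theorem 2]{beisegel}}
For every vertex $s$ of a connected AT-free graph $G$, some BFS order of $G$
that starts in $s$ is an AT-free order.
\end{theorem}

The proof in~\cite{beisegel} is an induction along the search, which at each
step minimises the convex hull of the visited vertices in the so-called
domination convexity. It needs the anti-exchange property of this convexity, a
theorem of Chang, Kloks and Wang. Their proof~\cite{ckw} passes through a
criterion for convex geometries in terms of cycles, lemmas on configurations of
four and of five vertices, a further lemma proved by a minimal counterexample,
and a final case distinction. We know of no earlier proof of
Theorem~\ref{main} that avoids the anti-exchange property.

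We will prove Theorem~\ref{main} without convexity and without induction along
the search. No previous result is used, not even the existence of AT-free
orders. Each vertex $v$ receives a label which lists, for all vertices $u$ in a
fixed order \emph{beginning with $s$}, the size of the component of $G-N[v]$
that contains $u$. The BFS then breaks ties in favour of the lexicographically
smaller label. A few more lines give the link to dominating pairs
from~\cite[Theorem 4]{beisegel}, with no need for the auxiliary graph used
there.

The idea of ranking vertices lexicographically by the component sizes of
$G-N[v]$ comes from LexComp~\cite{cs}. The way in which these components are
nested (Lemma~\ref{nest}) is a standard tool, see for example~\cite{bkkm}, and
tracing the search tree back to $s$ is also a step in Beisegel's proof. What we
add is to index the sizes by the vertices, with $s$ in the first position. As a
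result, the labels and the queue of the BFS never work against each other on
the pairs of vertices that matter.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite, simple and connected graph with $n$ vertices
and $m$ edges, and $N[v]$ consists of $v$ and its neighbours. A path
\emph{avoids} $v$ if it contains no vertex of $N[v]$. We write $C^v(u)$ for the
set of vertices that can be reached from $u$ by a path avoiding $v$. This set
is empty if $u\in N[v]$. Otherwise, it is the component of $G-N[v]$ that
contains $u$.

As in~\cite{beisegel}, we write $(x,y,z)\in\mathcal{B}_D(G)$, and say that $y$
lies \emph{between} $x$ and $z$, if some $x$-$y$-path avoids $z$ and some
$y$-$z$-path avoids $x$. (Asking for chordless paths gives the same relation.)
In other words,
\begin{equation}\label{between}
(x,y,z)\in\mathcal{B}_D(G)
\quad\Longleftrightarrow\quad
y\in C^z(x)\ \text{ and }\ y\in C^x(z).
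\end{equation}
This condition is symmetric in $x$ and $z$, and it forces the three vertices to
be distinct and pairwise non-adjacent. They form an asteroidal triple precisely
if, in addition, $C^y(x)=C^y(z)$.

For a linear vertex ordering $\tau$, the notation $u\prec_\tau v$ means that
$u$ comes before $v$. We call $\tau$ an \emph{AT-free order} if every
$(x,y,z)\in\mathcal{B}_D(G)$ satisfies $y\prec_\tau x$ or $y\prec_\tau z$. Only
AT-free graphs can have such an order, since each vertex of an asteroidal
triple lies between the other two.

A \emph{BFS} from $s$ begins with a queue containing only $s$. In the
\emph{round of $v$}, the first vertex $v$ of the queue is removed, and those of
its neighbours that have never been in the queue are appended in some order.
The vertex $v$ is their \emph{parent}, and the edges from vertices to their
parents form the \emph{search tree}. The resulting \emph{BFS order} lists the
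vertices as they enter the queue.

\section{Component Profiles and AT-free Graphs}

\begin{lemma}\label{nest}
Let $u,x,y\in V$ with $x\notin N[y]$ and $x\notin C^y(u)$. Then
$C^y(u)\subseteq C^x(u)$.
\end{lemma}
\begin{proof}
We may assume that $C^y(u)\neq\emptyset$. Then $C^y(u)$ is a component of
$G-N[y]$, and $x$ lies in another one. Hence $C^y(u)$ is a connected set that
contains $u$ and is disjoint from $N[x]$.
\qed
\end{proof}

From now on, fix a vertex $s$ and any enumeration $u_1,\ldots,u_n$ of $V$ with
$u_1=s$.

\begin{definition}
The \emph{profile} of a vertex $v$ is the vector
\[
\pi(v):=\bigl(|C^v(u_1)|,\,|C^v(u_2)|,\,\ldots,\,|C^v(u_n)|\bigr).
\]
We write $\pi(v)\lex\pi(w)$ if the two profiles differ and $\pi(v)$ has the
smaller entry in the first position where they do.
\end{definition}

The next lemma is the only place where the absence of asteroidal triples is
used.

\begin{lemma}\label{profile}
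Let $G$ be AT-free and let $(x,y,z)\in\mathcal{B}_D(G)$. Then, possibly after
exchanging $x$ and $z$, we have $x\notin C^y(s)$ and $\pi(y)\lex\pi(x)$.
\end{lemma}
\begin{proof}
As $G$ is AT-free, $C^y(x)$ and $C^y(z)$ are different components of $G-N[y]$.
Let $u_i$ be the first vertex of the enumeration that lies in one of them. By
symmetry, we may assume that $u_i\in C^y(z)$.

None of $u_1,\ldots,u_i$ lies in $C^y(x)$, that is, $x\notin C^y(u_j)$ for all
$j\leq i$. The case $j=1$ is the first claim. Furthermore, Lemma~\ref{nest}
gives
\[
C^y(u_j)\subseteq C^x(u_j)\qquad\text{for all } j\leq i.
\]
In particular, $z\in C^y(u_i)\subseteq C^x(u_i)$, and so $C^x(u_i)=C^x(z)$.
This set contains $y$ by~\eqref{between}, whereas $C^y(u_i)$ does not. Thus,
the inclusion is proper for $j=i$, and $\pi(y)\lex\pi(x)$.
\qed
\end{proof}

\section{AT-free BFS-Orders}

Let $\BFSp(G,s)$ be a BFS from $s$ which, in every round, appends the new
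vertices in lexicographically non-decreasing order of their profiles. Vertices
with equal profiles may be appended in any order. For the rest of this section,
$\tau$ is an order produced by this search.

\begin{lemma}\label{search}
Let $x,y\in V$ with $x\notin N[y]$ and $x\notin C^y(s)$. If $\pi(y)\lex\pi(x)$,
then $y\prec_\tau x$.
\end{lemma}
\begin{proof}
As $x\notin C^y(s)$, the $s$-$x$-path of the search tree contains a vertex
$w\in N[y]$. As $x\notin N[y]$, this vertex is a proper ancestor of $x$.
Therefore, $x$ enters the queue in the round of $w$ or later. On the other
hand, $y\in N[w]$ enters the queue in the round of $w$ or earlier. If both
enter in that round, then $y$ is appended first, because its profile is smaller.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
Let $(x,y,z)\in\mathcal{B}_D(G)$, with $x$ and $z$ named as in
Lemma~\ref{profile}. Since $x\notin N[y]$, Lemma~\ref{search} yields
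$y\prec_\tau x$. Hence the BFS order $\tau$, which starts in $s$, is an AT-free
order.
\qed
\end{proof}

This completes the proof of the main theorem. The remainder of the section
describes what else the construction provides. It is summarised in
Algorithm~\ref{alg}.

\begin{algorithm}
\KwIn{A connected graph $G=(V,E)$ with a start vertex $s$}
\KwOut{A BFS order $\tau$, which is an AT-free order if $G$ is AT-free}
\Begin{
  Enumerate $V$ as $u_1,\ldots,u_n$ with $u_1=s$\;
  \For{each $v\in V$}{
    Find the components of $G-N[v]$ and read off $\pi(v)$\;}
  Sort all adjacency lists by non-decreasing profile\;
  $\tau\leftarrow$ the order of a BFS from $s$ that scans the sorted lists\;
}
\caption{$\BFSp$}
\label{alg}
\end{algorithm}

One graph search per vertex finds all the components in $\mathcal{O}(nm)$ time.
With radix sort, the other steps take $\mathcal{O}(n^2)$ time, and so the total
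is $\mathcal{O}(nm)$. Nogler, Totschnig and Vassilevska Williams~\cite{ntv}
have shown that the components of $G-N[v]$, for all $v\in V$ together, can be
computed deterministically in $\tilde{\mathcal{O}}(n^\omega)$ time, where
$\omega$ is the exponent of matrix multiplication. With their routine,
Algorithm~\ref{alg} runs within this bound as well.

Figure~\ref{example}, adapted from an example in~\cite{beisegel}, shows that
the profiles cannot be replaced by an arbitrary AT-free order. Up to reversal,
$\mathcal{B}_D(G)$ consists of $(1,4,5)$ and $(1,6,5)$, so that $(2,3,4,5,6,1)$
is an AT-free order. A BFS from $1$ that prefers the earlier vertices of this
order returns $(1,2,3,4,5,6)$, where $6$ comes after both $1$ and $5$. In
contrast, $\BFSp(G,1)$ returns $(1,2,3,4,6,5)$.

\begin{figure}
\begin{minipage}{0.45\textwidth}
\centering
\begin{tikzpicture}[vertex/.style={inner sep=2pt,draw,circle}]
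\node[vertex,label=below:$1$] (1) at (0,0.5){};
\node[vertex,label=below:$2$] (2) at (1,0.5){};
\node[vertex,label=below:$3$] (3) at (2,0){};
\node[vertex,label=above:$4$] (4) at (2,1){};
\node[vertex,label=below:$5$] (5) at (3,0){};
\node[vertex,label=above:$6$] (6) at (3,1){};
\draw (1)--(2)--(3)--(5);
\draw (2)--(4)--(6)--(3);
\end{tikzpicture}
\end{minipage}
\hfill
\begin{minipage}{0.45\textwidth}
\begin{tabular}{l}
$\pi(1)=(0,0,4,4,4,4)$\\
$\pi(2)=(0,0,0,0,1,1)$\\
$\pi(3)=(1,0,0,1,0,0)$\\
$\pi(4)=(1,0,2,0,2,0)$\\
$\pi(5)=(4,4,0,4,0,4)$\\
$\pi(6)=(2,2,0,0,1,0)$
\end{tabular}
\end{minipage}
\caption{An AT-free graph and its profiles for the enumeration $u_j=j$}
\label{example}
\end{figure}

We now turn to domination. A vertex is \emph{admissible} if it does not lie
between any two vertices. Two vertices form a \emph{dominating pair} if no path
joining them avoids a vertex of the graph. An ordering $(v_1,\ldots,v_n)$ is a
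\emph{monotone dominating pair order} if $v_1$ and $v_i$ form a dominating pair
of $G[v_1,\ldots,v_i]$ for each $i$. In an AT-free graph, an LBFS from an
admissible vertex gives such an order~\cite{cos99}. Beisegel obtains one that
is also an AT-free order by attaching a path to the start vertex and searching
the enlarged graph~\cite[Theorem 4]{beisegel}. Our search needs no
modification.

\begin{theorem}\label{dominating}
If $G$ is AT-free and $s$ is admissible, then the AT-free order $\tau$ produced
by $\BFSp(G,s)$ is a monotone dominating pair order.
\end{theorem}
\begin{proof}
Otherwise, there are vertices $x\prec_\tau y$ and an $s$-$y$-path that avoids
$x$. Thus, $y\in C^x(s)$ and $x\notin N[y]$. As $s$ does not lie between $x$
and $y$, we have $x\notin C^y(s)$. Lemma~\ref{nest} gives
$C^y(s)\subseteq C^x(s)$, and the vertex $y$ shows that this inclusion is
proper. Since $u_1=s$, it follows that $\pi(y)\lex\pi(x)$. Now
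Lemma~\ref{search} yields $y\prec_\tau x$, a contradiction.
\qed
\end{proof}

By definition, the last vertex of an AT-free order is admissible. A suitable
start vertex for Theorem~\ref{dominating} can therefore be found by a first run
of $\BFSp$ from any vertex.

\section{Conclusion}

The existence of AT-free BFS orders comes down to one choice. If $y$ lies
between two vertices, we take the one whose component in $G-N[y]$ appears later
in an enumeration beginning with $s$. This vertex has a larger profile than
$y$, and no BFS from $s$ can reach it in an earlier round than $y$. The first
entry of the profile also accounts for the connection with dominating pairs.

Beisegel~\cite{beisegel} conjectures that AT-free orders can be computed in
linear time. Our method does not settle this, as the profiles have $n^2$
entries in total. However, the proof of Theorem~\ref{main} uses them only
through Lemma~\ref{profile}. It would thus be enough to compute, in linear
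time, any ranking of the vertices for which that lemma holds.

\end{document}
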